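# A short proof of the existence and stability of soliton frequency combs in the Lugiato–Lefever equation

Claude

*Autonomous unpublished manuscript*

## 1. The theorem and what is new

Consider the Lugiato–Lefever equation
$$\mathrm iu_t=-u_{xx}+\zeta u-|u|^2u+\mathrm i\varepsilon(f-u).\tag{1}$$
Assume that $\zeta,f>0$, $8\zeta<\pi^2f^2$, $\pi f\cos\theta_0=2\sqrt{2\zeta}$ and $\sin\theta_0>0$. Let $\phi(x)=\sqrt{2\zeta}\operatorname{sech}(\sqrt\zeta x)e^{\mathrm i\theta_0}$.

**Theorem 1** (Bengel and de Rijk [2]). *Let $N\in\mathbb N$, $n=\lfloor N/2\rfloor$ and $\alpha_0=N-2n$. There are $C_0,\varepsilon_0>0$ such that, for all $\varepsilon\in(0,\varepsilon_0)$, $\mathbf k\in\mathbb N^n$ and $m\in\mathbb N$, there are distances $T_1,\dots,T_n>0$, a period $L>2\sum T_i$ and a smooth stationary solution $u_*$ of (1) with the following properties.*

*(i) $u_*$ is even.*

*(ii) $u_*$ is $L$-periodic, and $L$ increases to $\infty$ with $m$.*

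*(iii) For $|x|\le L/2$,*
$$\Big|u_*(x)-\alpha_0\phi(x)-\sum_{i=1}^n\sum_\pm\phi\big(x\pm(T_1+\dots+T_i)\big)\Big|\le C_0\varepsilon .$$

*(iv) $T_i$ is determined by $\varepsilon,k_1,\dots,k_i$ and increases to $\infty$ with $k_i$.*

*(v) For each $M\in\mathbb N$ there are $C,\delta,\eta>0$ such that the following holds in the norm of $H^1_{\rm per}(0,ML)$. If $\|v_0\|<\delta$, there are $\gamma\in\mathbb R$ and a global mild solution $u\in C([0,\infty),H^1_{\rm per}(0,ML))$ with $u(0)=u_*+v_0$ and*
$$|\gamma|\le C\|v_0\|,\qquad \|u(t)-u_*(\cdot+\gamma)\|\le Ce^{-\eta t}\|v_0\|.$$

*(vi) There are $C,\delta>0$ such that, if $e_0=\|v_0\|_{L^1\cap H^4}<\delta$, there are $\gamma,v\in C([0,\infty),H^4(\mathbb R))\cap C^1([0,\infty),H^2(\mathbb R))$ with $\gamma(0)=0$ and $v(0)=v_0$, for which $u=u_*+v$ is the unique global classical solution with $u(0)=u_*+v_0$, and*
$$\|\gamma(t)\|_2,\ \|v(t)\|_2\le Ce_0(1+t)^{-1/4},\qquad \|u(t)-u_*(\cdot+\gamma(\cdot,t))\|_2\le Ce_0(1+t)^{-3/4}.$$

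The dependence in (iv) is the one explained in [2] directly after the theorem: fixing $k_1,\dots,k_i$ sets the first $i$ distances, and the remaining indices make the other distances and the period arbitrarily large. Section 6 discusses a stronger reading of the notation of [2].

**The known proof.** The only proof we know is that of [2]. It has two stages.

- It constructs $N$-pulses on the line and locates their small eigenvalues, using theorems of Sandstede [13, 14].
- It constructs nearby periodic orbits using Vanderbauwhede–Fiedler [17], and locates their critical spectral curve using Sandstede–Scheel [15].

These four results rest on Lin's method. The remaining spectrum is controlled by Evans-function results [3, 9] and a high-frequency resolvent theorem.

**What is new.** We replace all of this by one contraction argument, one compactness lemma and a summation by parts. The periodic solution is built directly, and all its critical eigenvalues are given by a single Rayleigh quotient, formula (7). We also obtain more than [2]: one separation threshold works for all gaps, and the outer gap need not be larger than the others.

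We keep two earlier inputs that [2] also quotes. Neither concerns the interaction of pulses.

**(P) The single pulse** [1, Theorems 1 and 2, Corollary 1]. There is $C_1$ such that, for small $\varepsilon>0$, (1) has a constant solution $u_\infty$ and an even stationary solution $u_\infty+q$. The function $q\in H^2(\mathbb R)$ decays exponentially, and $|u_\infty|,\|q-\phi\|_\infty\le C_1\varepsilon$. The spectrum of the linearization at $u_\infty+q$ lies in $\{\operatorname{Re}\lambda\le-\varepsilon\}\cup\{0\}$, and $0$ is algebraically simple.

For an $L$-periodic stationary solution, call $\lambda$ a *Bloch eigenvalue* with parameter $\xi\in[-\pi,\pi)$ if the linearization has an eigenfunction with $v(x+L)=e^{\mathrm i\xi}v(x)$. These eigenvalues make up the spectrum on $L^2(\mathbb R)$. The solution is *diffusively spectrally stable* if:

- all nonzero Bloch eigenvalues have negative real part;
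- for some $\vartheta>0$, all Bloch eigenvalues satisfy $\operatorname{Re}\lambda\le-\vartheta\xi^2$;
- $0$ is algebraically simple for $\xi=0$.

**(N) From spectral to nonlinear stability** ([12, Theorem 1.2], based on [16], and [11, Theorem 1.3]). A smooth, periodic, diffusively spectrally stable solution $u_*$ satisfies (v). It also satisfies (vi), with the last estimate replaced by
$$\|u(\cdot-\gamma(\cdot,t),t)-u_*\|_2+\|\gamma_x(t)\|_{H^3}\le Ce_0(1+t)^{-3/4}.$$
The substitution $u=\sqrt\varepsilon\,\tilde u(\sqrt\varepsilon x,\varepsilon t)$ gives the normalization used in those papers.

**Idea and credit.** Formally, distant pulses at positions $X_j$ obey $\dot X_j=F(X_{j+1}-X_j)-F(X_j-X_{j-1})$ with an oscillating function $F$. This picture is classical [7, 10]. We put every gap near a zero of $F$ with $F'>0$, so that the linearization is a discrete heat equation. Splitting an equation into one equation per pulse is a known device; see [4, 8]. Using pieces of the exact translation mode as approximate eigenfunctions is an idea from [13].

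## 2. Preliminaries

Fix $\varepsilon$ so small that (P) holds and $|u_\infty|^2\le\varepsilon/4$. Constants $C$ may depend on $\varepsilon$ and $N$, but not on the gaps between pulses.

Identify $\mathbb C$ with $\mathbb R^2$. Let $J$ be multiplication by $\mathrm i$, and let $RU=u_\infty^2\bar U$. For $U=u-u_\infty$, equation (1) becomes
$$JU_t=A_0U-g(U),\qquad A_0=-\partial_x^2+\zeta-2|u_\infty|^2-\varepsilon J-R,$$
where $g$ is a polynomial map with $g(0)=0$ and $g'(0)=0$. The eigenvalue problem at a stationary solution $U$ is $(A_0-g'(U))v=\lambda Jv$, with $v$ taking values in $\mathbb C^2$. We use the bilinear pairing $\langle v,w\rangle=\int_{\mathbb R}v\cdot w$.

### The background

Let $\operatorname{Re}\lambda\ge-\varepsilon/2$. Since $RJ=-JR$, the matrix $M_\lambda=(\lambda+\varepsilon)J+R$ satisfies $M_\lambda^2=-\omega^2$, where $\omega^2=(\lambda+\varepsilon)^2-|u_\infty|^4$. Choose the root with $|\omega-\lambda-\varepsilon|\le|u_\infty|^2$. Then $\operatorname{Re}\omega\ge\varepsilon/4$, and the projections $\frac12(1\pm\mathrm iM_\lambda/\omega)$ are uniformly bounded. They split $A_0-\lambda J$ into the scalar operators $-\partial_x^2+\nu_\pm^2$, where
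$$\nu_\pm^2=\zeta-2|u_\infty|^2\pm\mathrm i\omega,\qquad\operatorname{Re}\nu_\pm>0.$$
Thus $A_0-\lambda J$ has no nonzero bounded null solution, and its Green's function satisfies
$$|G_\lambda(x)|\le C\sum_\pm\frac{e^{-|x|\operatorname{Re}\nu_\pm}}{|\nu_\pm|},\qquad |\nu_\pm|\operatorname{Re}\nu_\pm\ge\tfrac12|\operatorname{Im}\nu_\pm^2|\ge\frac\varepsilon8.\tag{2}$$

At $\lambda=0$ we have $\nu_\pm=\alpha\pm\mathrm i\beta$ with $\alpha,\beta>0$. Hence $A_0=-\partial_x^2+B^2$ for a real matrix $B$ with these eigenvalues, and $G:=G_0=\frac12B^{-1}e^{-B|x|}$. Put $E(x)=e^{-\alpha|x|}$. Since $E(x-y)\le E(x)/E(y)$,
$$|G*r|+|G'*r|\le CE\,\|r/E\|_1.\tag{3}$$

### The interaction function

Put $V_q=g'(q)$ and $A_q=A_0-V_q$. By (P), the kernel of $A_q$ is spanned by $q'$. Its range in $L^2$ is the annihilator of a unique real $\psi$ with
$$A_q^T\psi=0,\qquad\langle\psi,Jq'\rangle=1.$$
By uniqueness, $\psi$ is odd.

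We use Levinson's theorem [6, Chapter 3, Theorem 8.1]: an integrable perturbation of a constant linear system with distinct eigenvalues $\mu_l$ and eigenvectors $e_l$ has a basis of solutions $e^{\mu_lx}(e_l+o(1))$ as $x\to\infty$.

It shows that bounded solutions of $A_qv=\lambda Jv$ with $\operatorname{Re}\lambda\ge-\varepsilon/2$ decay exponentially. It also shows that $q'$ and $\psi$ are $O(E)$ but not $o(E)$, and that for some $a\ne0$,
$$q(x)=e^{-Bx}a+o(E),\qquad q'(x)=-Be^{-Bx}a+o(E)\qquad(x\to+\infty).\tag{4}$$

A pulse at distance $d$ to the right therefore has the tail $e^{B(x-d)}a$. Define
$$F(d)=\langle\psi,V_qe^{B(x-d)}a\rangle=-\langle\psi,V_qe^{-B(x+d)}a\rangle.\tag{5}$$
Then $F(d)=b\cdot e^{-Bd}a$, where $b=\int e^{B^Tx}V_q^T\psi\,dx$. The identity $\psi=G^T*(V_q^T\psi)$ gives $\psi=G^Tb+o(E)$ at $+\infty$, so $b\ne0$. Since $B$ has no real eigenvector, $F$ does not vanish identically. Hence
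$$F(d)=\rho e^{-\alpha d}\sin\beta(d-d_*)$$
for some $\rho>0$ and $d_*\in\mathbb R$. The zeros of $F$ with $F'>0$ form the set
$$\mathcal D=d_*+\ell\mathbb Z,\qquad \ell=2\pi/\beta.$$

### Inverting the single-pulse operator

Fix a real odd test function $h$ with $\langle\psi,h\rangle=1$ and $\langle h,q'\rangle\neq0$.

**Lemma 2.** *For bounded $r$ there is a unique bounded $w=Sr$ with $A_qw=r-\langle\psi,r\rangle h$ and $\langle h,w\rangle=0$. The map $S$ commutes with reflection, and*
$$\|w\|_\infty\le C\|r\|_\infty,\qquad |w|+|w'|\le CE\,\|r/E\|_1.\tag{6}$$

*Proof.* Bounded null solutions of $A_q$ are multiples of $q'$. This gives uniqueness, and hence the symmetry.

Put $r_0=r-\langle\psi,r\rangle h$ and $w_0=G*r_0$. The function $V_qw_0=r_0-A_qw_0$ lies in $L^2$ and is annihilated by $\psi$. So it equals $A_qw_1$ with $\|w_1\|_{H^2}\le C\|w_0\|_\infty$. Adding a multiple of $q'$ to $w_0+w_1$ gives $w$, and
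$$\|w\|_\infty\le C\|w_0\|_\infty\le C\min(\|r\|_\infty,\|r/E\|_1).$$
Now let $\|r/E\|_1=1$. The identity $w=G*(r_0+V_qw)$ gives $|w|\le C(E+E*E)\le CE^{1/2}$. Using the identity again, with (3), completes (6). ∎

## 3. Construction of the pulse trains

Given gaps $d_0,\dots,d_n$, extend them to $j\in\mathbb Z$ by $d_{j+N}=d_j=d_{-j}$. Define positions by $X_{j+1}=X_j+d_j$ and $X_1=-X_N$, and put $L=d_1+\dots+d_N$. Then
$$X_{j+N}=X_j+L,\qquad X_{N+1-j}=-X_j.$$
Thus $d_0$ is the outer gap and $d_n$ is the innermost one. Write $q_j,\psi_j,h_j,E_j,S_j$ for the translates to $X_j$.

**Theorem 3.** *For every $K\ge0$ and $\delta>0$ there is $D_*$ with the following property. Let $D_0,\dots,D_n\in\mathcal D$ be at least $D_*$, with $D_j\le D_i+K$ for $i<j$. Then there are gaps with $|d_j-D_j|\le\delta$ and a smooth, even, $L$-periodic stationary solution $u_\infty+U$ with $\|U-\sum_jq_j\|_\infty\le\delta$.*

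*This solution is diffusively spectrally stable. Each Bloch eigenvalue with $\operatorname{Re}\lambda\ge-\varepsilon/2$ satisfies*
$$\lambda=-(1+\varrho)\,\frac{\sum_{j=1}^NF'(d_j)\,|c_{j+1}-c_j|^2}{\sum_{j=1}^N|c_j|^2}\tag{7}$$
*for some $\varrho\in\mathbb C$ with $|\varrho|\le\delta$ and some nonzero sequence with $c_{j+N}=e^{\mathrm i\xi}c_j$.*

It suffices to argue along an arbitrary sequence of admissible tuples with $\min D_j\to\infty$. From now on $o(\cdot)$ refers to this limit. In this section all estimates are uniform on the box
$$d_0=D_0,\qquad |d_j-D_j|\le\ell/4\quad(1\le j\le n).$$

Put $p_j=e^{-\alpha d_j}$, $P_j=p_{j-1}+p_j$ and $I_j=[X_j-d_{j-1}/2,\,X_j+d_j/2]$. We have $E_jE_l\le e^{-\alpha|X_j-X_l|}$. Summing geometric series gives
$$E_j\sum_{l\ne j}E_l\le CP_j\ \text{ on }\mathbb R,\qquad\sum_lE_l\le CE_j\ \text{ on }I_j,\qquad E_j^2\le P_j\ \text{ off }I_j.\tag{8}$$

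**Step 1: one equation per pulse.** We seek $U=\sum_jU_j$, with $U_j=q_j+w_j$, such that
$$A_0U_j=1_{I_j}g(U)-\sigma_jh_j,\qquad\langle h_j,w_j\rangle=0.\tag{9}$$
If all $\sigma_j$ vanish, summing gives $A_0U=g(U)$. By Lemma 2, (9) is equivalent to $w_j=S_jr_j$ and $\sigma_j=\langle\psi_j,r_j\rangle$, where
$$r_j=\big[g(U_j)-g(q_j)-g'(q_j)w_j\big]+\big[1_{I_j}g(U)-g(U_j)\big].$$

Work with continuous families satisfying $w_{j+N}(x)=w_j(x-L)$ and $w_{N+1-j}(x)=w_j(-x)$, normed by $\|w\|=\max_j\|w_j/E_j\|_\infty$. The map $w\mapsto(S_jr_j)$ preserves these symmetries. For $\|w\|\le1$, (8) and $g'(0)=0$ give
$$|r_j|\le C|w_j|^2+C\min(P_j,E_j^2).\tag{10}$$
In the same way, the derivative of $r_j$ with respect to $w$, in a direction of norm one, is at most $C\|w\|E_j^2+C\min(P_j,E_j^2)$.

Now $\|\min(P_j,E^2)/E\|_1\to0$. By (6), the map therefore has size $o(1)$ at $w=0$ and is a contraction on a small fixed ball. Its fixed point satisfies
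$$|w_j|+|w_j'|\le o(1)E_j.\tag{11}$$
After translating each $X_j$ to $0$, the functions $r_j/E\in L^1$ depend continuously on the gaps, by dominated convergence. Hence so do the fixed point and the $\sigma_j$. By symmetry, $\sigma_{j+N}=\sigma_j=-\sigma_{N+1-j}$.

**Step 2: choosing the gaps.** By (6), (10) and (11),
$$\|w_j\|_\infty\le C\|r_j\|_\infty\le o(1)\|w_j\|_\infty+CP_j.$$
So $w_j$ and $r_j$ are uniformly $O(P_j)$. For fixed $x$, (4) and (11) give
$$r_j(X_j+x)=V_q(x)\big(e^{B(x-d_j)}a+e^{-B(x+d_{j-1})}a\big)+o(P_j).$$
By (5) and dominated convergence,
$$\sigma_j=F(d_j)-F(d_{j-1})+o(P_j).$$
We have $F(d_0)=0$, and $p_i\le Cp_j$ for $0\le i\le j\le n$. Therefore
$$\frac{\sigma_1+\dots+\sigma_j}{p_j}=\rho\sin\beta(d_j-D_j)+o(1),\qquad1\le j\le n.\tag{12}$$

The $j$-th expression has opposite signs on the two faces $d_j=D_j\pm\ell/4$ of the box. By the Poincaré–Miranda theorem, the $n$ expressions have a common zero. (If $N=1$ there is nothing to solve.) At this zero $d_j=D_j+o(1)$, and all $\sigma_j$ vanish by symmetry. So $U$ is an even periodic solution of $A_0U=g(U)$, and is therefore smooth. By (11), $\|U-\sum q_j\|_\infty\to0$.

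## 4. Spectral stability

Put $V=g'(U)$ and $A=A_0-V$, so that $AU'=0$. Also put
$$\kappa_j=F'(d_j)=(\rho\beta+o(1))p_j>0.$$
To a function $v$ we attach *displacements* and *fluxes*
$$c_j(v)=\frac{\langle h_j,v\rangle}{\langle h_j,U'\rangle},\qquad y_j(v)=\kappa_j\big(c_{j+1}(v)-c_j(v)\big).$$
The denominators tend to $\langle h,q'\rangle\ne0$. We use norms that allow linear growth:
$$\|v\|_*=\sup_x\frac{|v(x)|}{1+|x|/L},\qquad\|y\|_*=\sup_j\frac{|y_j|}{1+|j|}.$$
The two weights are comparable for $x\in I_j$.

**Lemma 4 (compactness).** *Suppose that, along the sequence, $\lambda$ is bounded, $\operatorname{Re}\lambda\ge-\varepsilon/2$, $\|v\|_*=1$ and $\|(A-\lambda J)v\|_*\to0$. Then $\lambda\to0$ and $\liminf\|c(v)\|_*>0$. In particular, for large gaps and all $z$ with $\|z\|_*<\infty$,*
$$\|z\|_*\le C\big(\|Az\|_*+\|c(z)\|_*\big).\tag{13}$$

*Proof.* Choose $x_0$ with $|v(x_0)|\ge\frac12(1+|x_0|/L)$. The functions $v(x_0+x)/(1+|x_0|/L)$ are bounded by $1+|x|/L$, and their second derivatives are locally bounded. So every subsequence has a further subsequence along which they converge locally uniformly to a bounded $v_\infty\ne0$. We may also assume that $\lambda\to\lambda_\infty$, and that $V(x_0+\cdot)$ converges locally uniformly to $0$ or to a translate of $V_q$.

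The first case is impossible, since $A_0-\lambda_\infty J$ has no nonzero bounded null solution. In the second case, a translate of $v_\infty$ solves $A_qv=\lambda_\infty Jv$, and so it decays. By (P), $\lambda_\infty=0$ and this translate is a nonzero multiple of $q'$. Hence $|c_j(v)|/(1+|j|)$ stays away from zero for the pulse $X_j$ nearest to $x_0$.

Estimate (13) follows by contradiction, with $\lambda=0$. ∎

**Lemma 5 (balance law).** *Let $\|v\|_*<\infty$, $c=c(v)$, $y=y(v)$ and $\mu=\|Av\|_*+\|y\|_*<\infty$. Put $\Phi_j=G*(1_{I_j}VU')$ and $\Phi c=\sum_jc_j\Phi_j$. Then*
$$\|v-\Phi c\|_*\le C\mu,\qquad\langle\psi_i,Av\rangle=y_i-y_{i-1}+o(\mu)\quad(1\le i\le N).$$
*If $\mu=0$, then $v$ is a multiple of $U'$.*

*Proof.* Since $A_0U'=VU'$, we have $\sum_j\Phi_j=U'$. Since $q'=G*(V_qq')$, (3), (11) and dominated convergence give
$$|\Phi_j-q_j'|\le o(1)E_j.\tag{14}$$
Put $z=v-\Phi c$. The definitions give two exact identities:
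$$A\Phi c=-V\sum_j(c_j-c_i)\Phi_j\ \text{ on }I_i,\qquad\langle h_i,z\rangle=-\sum_j(c_j-c_i)\langle h_i,\Phi_j\rangle.\tag{15}$$

Let $p=\max p_l$. For $j>i$,
$$E_i|\Phi_j|\,|c_j-c_i|\le Cp_i\cdots p_{j-1}\sum_{l=i}^{j-1}\frac{|y_l|}{p_l}\le Cp^{|j-i|-1}|j-i|^2(1+|i|)\|y\|_*.$$
The final bound holds equally for $j<i$. Since $|V|,|h_i|\le CE_i$ on $I_i$, (15) gives
$$\|A\Phi c\|_*+\|c(z)\|_*\le C\|y\|_*.$$
So $\|z\|_*\le C\mu$ by (13). If $\mu=0$, then $c$ is constant and $v=\Phi c=c_0U'$.

Now let $1\le i\le N$. The terms of (15) with $|j-i|\ge2$ contribute $o(\|y\|_*)$. By (4) and (14), for fixed $x$,
$$A\Phi c(X_i+x)=-V_q(x)B\big[(c_{i+1}-c_i)e^{B(x-d_i)}+(c_i-c_{i-1})e^{-B(x+d_{i-1})}\big]a+o(\|y\|_*).$$
Dominated convergence and the derivative of (5) give
$$\langle\psi_i,A\Phi c\rangle=y_i-y_{i-1}+o(\|y\|_*).$$
Finally, $A_q^T\psi=0$ and dominated convergence give
$$\langle\psi_i,Az\rangle=\langle\psi_i,(g'(q_i)-V)z\rangle=o(\|z\|_*).\qquad∎$$

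For small $\xi$, the error $o(\|y\|_*)$ could exceed the differences $y_i-y_{i-1}$. We avoid this by subtracting an exact solution whose flux is almost constant.

**Lemma 6.** *There is a real solution of $AY=0$ with $\|Y\|_*<\infty$ whose flux $y^0$ is $N$-periodic and satisfies $y^0_j=1+o(1)$.*

*Proof.* The function $U$ is even about $0$ and about $L/2$. Hence $U'(L/2)=0$, and $U''(L/2)\ne0$ because $U'$ is a nonzero solution of $AU'=0$.

The real even solutions of $AY=0$ form a plane. So some nonzero one satisfies $Y'(L/2)=\tau U''(L/2)$ with $\tau\in\mathbb R$. Then $Y-\tau U'$ is even about $L/2$, which gives
$$Y(x+L)=Y(x)+2\tau U'(x).$$
Thus $\|Y\|_*<\infty$, and $y^0$ is $N$-periodic. Also $y^0\neq0$, since otherwise Lemma 5 would make $Y$ a multiple of the odd function $U'$. Lemma 5 gives $y^0_i-y^0_{i-1}=o(\|y^0\|_*)$ for $1\le i\le N$. It remains to rescale $Y$. ∎

Now let $v(x+L)=e^{\mathrm i\xi}v(x)$, with displacements $c$ and fluxes $y$. Put
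$$t_j=y_j/y_j^0,\qquad s_j=t_j-t_{j-1}.$$
Each of the sequences $c,y,t,s$ is multiplied by $e^{\mathrm i\xi}$ under $j\mapsto j+N$. Write $|c|$ and $|s|$ for Euclidean norms over one period.

The flux of $v-t_0Y$ is $y_j^0(t_j-t_0)$, which has modulus at most $2|j|\,|s|$. Applying Lemma 5 to $v-t_0Y$ therefore gives the sharper law
$$\langle\psi_i,Av\rangle=s_i+o\big(|s|+\|Av\|_*\big),\qquad1\le i\le N.\tag{16}$$

### End of the proof of Theorem 3

For each member of the sequence, choose any Bloch eigenpair $Av=\lambda Jv$ with $\operatorname{Re}\lambda\ge-\varepsilon/2$. Because the choice is arbitrary, the estimates below are uniform over all such pairs.

*The eigenvalue is small.* We have $v=G_\lambda*(Vv)$ and $|V|\le C\sum E_j$. With $d=\min d_j$,
$$\sup_x\sum_je^{-|x-X_j|\operatorname{Re}\nu_\pm}\le2+\frac2{d\operatorname{Re}\nu_\pm}.$$
So (2) gives
$$1\le\big\||G_\lambda|*|V|\big\|_\infty\le C\sum_\pm\frac1{|\nu_\pm|}+\frac Cd.$$
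Since $d\to\infty$ and $|\nu_\pm|^2\ge|\lambda|-C$, the eigenvalue is bounded. Lemma 4 now gives $\lambda\to0$ and $\|v\|_*\le C|c|$.

*The Rayleigh quotient.* Since $\lambda\to0$ and $\kappa_j\to0$, Lemma 5 gives $\|v-\Phi c\|_*=o(|c|)$. By (14), $\langle\psi_i,Jv\rangle=c_i+o(|c|)$. So (16) reads
$$\lambda c_i=s_i+o(|s|+|\lambda||c|),$$
and hence $s_i=\lambda c_i+o(|\lambda||c|)$. Multiply by $\bar c_i$ and sum by parts. The boundary terms cancel because $t_N\bar c_{N+1}=t_0\bar c_1$, so
$$(1+o(1))\lambda|c|^2=\sum_{i=1}^Ns_i\bar c_i=-\sum_{i=1}^N\frac{\kappa_i}{y_i^0}|c_{i+1}-c_i|^2.$$
This proves (7).

For each $j$ we have $|e^{\mathrm i\xi}-1|\,|c_j|\le\sum_{i=1}^N|c_{i+1}-c_i|$. For large gaps it follows that
$$\operatorname{Re}\lambda\le-\frac{\min\kappa_j}{2N^2}\,|e^{\mathrm i\xi}-1|^2.$$
All other Bloch eigenvalues have $\operatorname{Re}\lambda<-\varepsilon/2$, so a suitable $\vartheta>0$ exists.

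If $\operatorname{Re}\lambda\ge0$, then (7) forces $c$ to be constant and $\lambda=0$. In that case $v$ is a multiple of $U'$, by Lemma 5.

*There is no Jordan block.* Suppose that $Av=JU'$ with $v$ of period $L$. Since $\langle\psi_i,JU'\rangle\to1$, (16) gives $s_i=1+o(1)$ for all $i$. This contradicts $s_1+\dots+s_N=t_N-t_0=0$. ∎

## 5. Proof of Theorem 1

Apply Theorem 3 with $K=0$ and with $\delta$ so small that
$$\delta\le\varepsilon,\qquad N^2\delta\|\phi'\|_\infty\le\varepsilon,\qquad2N\delta<\ell.$$
Fix a large positive $D\in\mathcal D$ with $D\ge D_*$, and put
$$D_{n+1-i}=D+\ell(k_1+\dots+k_i)\quad(1\le i\le n),\qquad D_0=D+\ell(k_1+\dots+k_n+m).$$
Let $T_i=D_{n+1-i}$, except that $T_1=D_n/2$ when $N$ is even. Let $u_*=u_\infty+U$.

Properties (i) and (iv) are immediate. We have $|L-D_0-2\sum T_i|\le N\delta<\ell/2$. This gives (ii) and $L>2\sum T_i$.

The positions $X_1,\dots,X_N$ lie within $N\delta$ of the centres in (iii). On $[-L/2,L/2]$ the other pulses contribute at most $Ce^{-\alpha D/2}$, which is below $\varepsilon$ for large $D$. So (P) gives (iii) with $C_0=(N+1)C_1+3$, which does not depend on $\varepsilon$.

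By (N), only the last estimate of (vi) remains. For small data $\|\gamma_x\|_\infty\le\frac12$, so $\tilde x=x-\gamma(x,t)$ is a change of variables with Jacobian in $[\frac12,\frac32]$. Moreover,
$$|u(\tilde x,t)-u_*(\tilde x+\gamma(\tilde x,t))|\le|u(x-\gamma(x,t),t)-u_*(x)|+\|u_*'\|_\infty\|\gamma_x\|_\infty|\gamma(x,t)|.$$
Taking $L^2$ norms and using (N) finishes the proof. ∎

## 6. Complement: independent distances

This section is not needed above. The notation $T_i^{k_i}$ in [2], and a sentence in its §2.3, suggest a stronger reading of (iv), in which $T_i$ does not depend on $k_1,\dots,k_{i-1}$. We prove this for $N\le5$. We do not prove it for $N\ge6$, where we expect it to be false.

The obstruction is as follows. Under that reading, fix $k_2,\dots,k_n$, translate by $T_1$, and let $k_1\to\infty$ with $m$ growing sufficiently fast. A subsequence converges to a stationary solution within $C_0\varepsilon$ of $n$ solitons with gaps $T_2,\dots,T_n$. For $n\ge3$ and large $k_n$, this solution has no reflection symmetry.

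Such a solution must satisfy $n$ balance equations with only $n-1$ gaps, and asymmetric states of non-variational equations generically drift (see [5]). All the multi-pulses constructed in [2] are even.

**Proposition 7.** *For $N\le5$, Theorem 1 holds with $T_i$ depending only on $\varepsilon$ and $k_i$.*

*Proof.* Only $n=2$ is new. Take $D_2=D+\ell k_1$, $D_1=D+\ell k_2$, and $D_0$ as before. The ordering of the gaps was used only for (12). So it suffices to show
$$\sigma_1+\sigma_2=F(d_2)-F(d_0)+o(P),\qquad P=p_0+p_2.$$

Let a tilde denote reflection about the common endpoint $x_*$ of $I_1$ and $I_2$. Put $z=U_1-\tilde U_2$, $r=r_1-\tilde r_2$ and $Q=U-U_1-U_2$. Then $z=S_1r$ and $\sigma_1+\sigma_2=\langle\psi_1,r\rangle$.

On $I=I_1\cap\tilde I_2$ let $W=\int_0^1g'(\tilde U+t(U-\tilde U))\,dt$, and let $W=0$ elsewhere. Then $|W|\le CE_1$ and $\|W-g'(q_1)\|_\infty\to0$. Moreover,
$$r=(W-g'(q_1))z-W\tilde z+W(Q-\tilde Q)+1_{\mathbb R\setminus I}\,O(P),$$
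and the third term is $O(P)$.

To the right of $x_*$ we have $A_0z=0$, so $|z(x)|\le C\|z\|_\infty E(x-x_*)$ there. Hence the first two terms are $o(\|z\|_\infty)$. By (6), $z$ and $r$ are $O(P)$. For fixed $x$ it follows that
$$r(X_1+x)=V_q(x)\big(e^{-B(x+d_0)}-e^{-B(x+d_2)}\big)a+o(P).$$
Pairing with $\psi$ and using (5) proves the claim. ∎
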